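\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}\def\T{{\mathbb T}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}\def\cG{{\mathcal G}}\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}\def\cN{{\mathcal N}}\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}\def\cT{{\mathcal T}}\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}\def\cZ{{\mathcal Z}}
\def\fA{{\mathfrak A}}\def\fb{{\mathfrak b}}\def\fh{{\mathfrak h}}
\def\fm{{\mathfrak m}}\def\fn{{\mathfrak n}}
\def\sP{{\mathsf P}}\def\sQ{{\mathsf Q}}
\def\ep{\varepsilon}\def\f{\varphi}\def\om{\omega}\def\Om{\Omega}
\def\g{\gamma}\def\ka{\kappa}\def\la{\lambda}\def\La{\Lambda}
\def\s{\sigma}\def\p{\partial}\def\ls{\lesssim}\def\pc{\preccurlyeq}
\newcommand{\nr}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
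\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[KAM for NLS with rough coefficients]
{KAM for the Non-Linear Schr\"odinger Equation with Rough Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
$$-i\dot u=-\Delta u+V*u+\ep\frac{\p F}{\p\bar u}(x,u,\bar u),\quad x\in\T^d,$$
with finitely many Fourier coefficients of $V$ as parameters. For analytic $V$ and $F$, Eliasson and Kuksin constructed quasi-periodic solutions with reducible linearized equation, outside a set of parameters whose measure is some power of $\ep$. We obtain such solutions without smoothness in $x$. If $d\le2$, it is enough that $F$ be bounded and measurable in $x$. If $d\ge3$, it is enough that it be bounded and of class $H^\alpha$ for some $\alpha>0$, or have an absolutely convergent Fourier series. The potential may be any function in $L^r$, $r>1$, with real Fourier coefficients.

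We also find the optimal exponent in the measure estimate. The excluded set has measure $O(|\ep|)$ if $V$ is a trigonometric polynomial, and $O(|\ep|\,|\log|\ep||^{2d+1})$ if $V$ is analytic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about quasi-periodic solutions of
$$-i\dot u=-\Delta u+V*u+\ep\frac{\p F}{\p\bar u}(x,u,\bar u),
\quad x\in\T^d=\R^d/2\pi\Z^d,\qquad(*)$$
where $F$ and the Fourier coefficients $\hat V(a)$ are real. The KAM theorem of Eliasson and Kuksin \cite{EK10} provides linearly stable solutions of this kind when $V$ and $F$ are analytic. Its proof uses the exponential off-diagonal decay of the Hessian of the perturbation, and so depends on analyticity in $x$. We shall show that no such decay is needed. For instance, we can take
$$F=1_E(x)|u|^4,$$
where $E$ is any measurable subset of $\T^2$, or any subset of $\T^d$ of finite perimeter.

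\medskip

{\it The Hamiltonian system.}
Fix a finite set $\cA\subset\Z^d$ with $n\ge1$ elements, and actions $I_a>0$, $a\in\cA$. Let $\cL=\Z^d\setminus\cA$ and $e_a=e^{ia\cdot x}$. The normal frequencies
$$\Om_a=|a|^2+\hat V(a),\quad a\in\cL,$$
are fixed. We assume that $V\in L^r(\T^d)$ for some $r>1$, and that
\begin{equation}\label{nonres}
|\Om_a+\Om_b|\ge C'>0\qquad\forall a,b\in\cL .
\end{equation}
For $\om'\in\R^\cA$, we denote by $(*)_{\om'}$ the equation in which $|a|^2+\hat V(a)$ is replaced by $\om'_a$ for all $a\in\cA$.

Let $Y$ be $L^2(\T^d,\C)$, regarded as a real Hilbert space with scalar product $\ip{\ ,\ }$. Multiplication by $i$ is denoted by $J$, and $\ip{J\cdot,\cdot}$ is the symplectic form. We write $Y=Y_0\oplus Y_\perp$, according to the modes in $\cA$ and in $\cL$. Let $\Om$ be the Fourier multiplier with symbol $\Om_a$ on $\cL$ and $0$ on $\cA$. For $\la\in\R^\cA$, let $\diag\la$ be the one with symbol $\la_a$ on $\cA$ and $0$ on $\cL$. If $G=F/2$ and $\nabla$ is the gradient in $(\Re u,\Im u)$, then $(*)_{\om'}$ reads
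$$\dot u=J\big(\Om u+(\diag\om')u+\ep\nabla G(x,u)\big).$$
The unperturbed torus is
$$u_0(\f)=R(\f)u_*,\qquad R(\f)=e^{J\diag\f},\qquad
u_*=\sum_{a\in\cA}\sqrt{I_a}\,e_a,\qquad\f\in\T^\cA .$$

Let $\cX$ be one of the following Banach spaces of functions on $\T^d$:
\begin{itemize}
\item[(X1)] $L^\infty$, if $d\le2$;
\item[(X2)] $L^\infty\cap H^\alpha$, for some $\alpha>0$;
\item[(X3)] $\{W\in L^\infty:\hat W\in l^s\}$, for some $1\le s<1+\frac1d$.
\end{itemize}
Our assumption on $F$ is that $(\Re u,\Im u)\mapsto F(\cdot,u,\bar u)$ extends to a bounded holomorphic map $\cD\to\cX$. Here $\cD$ is a neighborhood in $\C^2$ of the compact set of values $\{u_0(\f)(x)\}\subset\R^2$. Finally we fix a compact set $U\subset\R^\cA$ and a finite exponent $p>d$, $p\ge2$.

\begin{Main}\label{tA}
There are positive constants $\rho,\g_0,c,C$ with the following property. If $0<\g\le\g_0$ and $|\ep|\le c\g$, then there is a compact set $U'\subset U$ such that {\rm(i)} and {\rm(ii)} hold for all $\om\in U'$.
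\begin{itemize}
\item[(i)] There are a vector $\om'$ and a real analytic map $u:\T^\cA\to W^{2,p}(\T^d)$ such that $u(\f+t\om)$ solves $(*)_{\om'}$ for every $\f$, and
$$|\om'-\om|\le C|\ep|,\qquad
\sup_{|\Im\f|<\rho}\nr{u(\f)-u_0(\f)}_{W^{2,p}}\le C|\ep|/\g .$$
The map $\om\mapsto\om'-\om$ is $\frac12$-Lipschitz.
\item[(ii)] There is a real analytic family $M(\f)$ of symplectic automorphisms of $Y$, preserving $H^2$, such that $v=(RM)(\f+t\om)y$ transforms the linearized equation along this solution into
$$\dot y=By,\qquad B=B_0\oplus JA\quad\text{on }Y_0\oplus Y_\perp .$$
Here $B_0^2=0$, the operator $A$ is self-adjoint and commutes with $J$, and
$$\nr{B-J\Om}\le C|\ep|,\qquad\sup_{|\Im\f|<\rho}\nr{M(\f)-1}\le C|\ep|/\g .$$
\end{itemize}
Moreover
$$\Leb(U\setminus U')\le\left\{\begin{array}{ll}
C\g^{c}&\text{for every }V\in L^r,\\
C_\delta\,\g^{1-\delta}\quad\forall\delta>0&\text{if }V\in C^\infty,\\
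C\g|\log\g|^{2d+1}&\text{if $V$ is analytic},\\
C\g&\text{if $V$ is a trigonometric polynomial}.
\end{array}\right.$$
\end{Main}

The choice $\g=|\ep|/c$ gives the estimates in the abstract. Since $\om\mapsto\om'$ extends to a bi-Lipschitz homeomorphism of $\R^\cA$, the same estimates hold for the excluded potentials.

By (ii) all Lyapunov exponents vanish. The normal component of a solution of the linearized equation is almost periodic, and the component in $Y_0$ evolves by $1+tB_0$. If $F$ is smooth in $x$, this holds in every Sobolev space (Section \ref{sLimit}). The theorem is stated for the torus and its linearized equation, as is \cite[Theorem 7.2]{EK10}. We do not state a normal form in $H^{m}$, $m>d/2$, because for rough $F$ the perturbation does not act on this space.

The bound $C\g$ cannot be improved, and for analytic $V$ and $d\ge2$ some power of the logarithm is necessary (Section \ref{sOpt}). The lower bound on $|\Om_a-\Om_b|$, $|a|\ne|b|$, which is assumed in \cite{EK10}, is not needed.

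\medskip

{\it Small divisors without decay.}
Reducibility requires lower bounds for
$$(**)\qquad|\om\cdot k+\mu_1-\mu_2|,\qquad k\ne0,$$
where $\mu_1,\mu_2$ run over the perturbed normal frequencies. If these bounds are uniform in $\mu_1,\mu_2$, then the homological equations can be solved in the operator norm of $L^2$. The torus itself is controlled by elliptic regularity, because it is analytic in $\f$. So the iteration needs no information on matrix elements. The difficulty is to show that the infinitely many conditions $(**)$ exclude few parameters.

In \cite{EK10} this is done by propagating the T\"oplitz-Lipschitz property through the iteration. We go back to the original variables instead. There the normal frequencies are approximate eigenvalues of a Floquet operator, whose perturbation is multiplication by a function. Between nearby eigenspaces of $\Delta$, this function can be replaced by a trigonometric polynomial with few frequencies, up to an error of small rank. We have no control over the size of these frequencies, but their number is enough to reduce $(**)$ to a short list of model problems.

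The space $\cX$ enters only through this approximation, Proposition \ref{pComp}. We do not know whether that proposition, or Theorem \ref{tA}, holds for $\cX=L^\infty$ when $d\ge3$.

\medskip

{\it Some references.}
Quasi-periodic solutions of $(*)$ for $d\ge2$ were first constructed by Bourgain \cite{Bo98,Bo05}. Reducibility is due to Eliasson and Kuksin \cite{EK09,EK10}. Procesi and Xu \cite{PX13} gave another proof for translation invariant equations, and equations without external parameters are treated in \cite{GXY11,PP15}. Berti and Bolle \cite{BB13} proved existence for forced equations with a multiplicative potential and with finitely differentiable data, and \cite{BM19} deals with general flat tori. Long time stability of the tori of \cite{EK10} is studied in \cite{HSY21}, and tori of full dimension in \cite{CWW21}. In all these works the equation has at least a large number of derivatives in $x$.

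Rough potentials have been studied in control theory. Their approximation by smooth ones, in a norm adapted to free waves, is used in \cite{BBZ13,BZ25}. We need a quantitative version, which we derive from \cite{BD15}, \cite{AJM12} and, for $d=2$, from the Elekes-Szab\'o theorem \cite{ES12,RSZ16}. Clusters of lattice points on spheres go back to Connes \cite{Co76}; see also \cite{Bo98} and \cite[Section 4]{EK10}. Our choice of a scale at which the rank of a cluster stabilizes is related to the cuts of \cite{PX13}. The iteration uses counterterms as in \cite{Mo67,BB15}, and corrects the torus and the frame together as in \cite{LV11}.

\medskip

{\it Description of the paper.}
Part I contains the approximation of rough functions, with an incidence bound postponed to the Appendix. In Part II we decompose the lattice, estimate the small divisors and solve the homological equations. Part III contains the iteration and the proof of Theorem \ref{tA}.

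\medskip

{\it Notations.}
Tori carry their probability measures. We put $N=-\Delta$, and $\Pi_m$ is the projector on $\ker(N-m)$. By an eigenfunction we mean one of $N$. Unless otherwise indicated, $\nr{\ }$ is an $L^2$-norm or the corresponding operator norm. The constants in $\ls$ and $O(\ )$, and the changing constant $C$, depend only on the data fixed before Theorem \ref{tA}.

The complexification of $Y$ is $Y_\C=L^2(\T^d,\C^2)$, and from now on $i$ is the imaginary unit of $Y_\C$. The operator $\s=-iJ$ is a self-adjoint involution. Its eigenspaces $Y^\pm$ are copies of $L^2(\T^d)$, with coordinates $u$ and $\bar u$, and a Fourier multiplier on $Y$ with symbol $m(a)$ has the symbol $m(\pm a)$ on $Y^\pm$. An operator $P$ is Hamiltonian if $JP$ is symmetric for the bilinear extension of $\ip{\ ,\ }$.

By the Hausdorff-Young inequality $\hat V\in l^q$ for some $2\le q<\infty$. We put
$$\fb(\g)=\sum_a\min\big(1,|\hat V(a)|/\g\big)^q .$$

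\bigskip\bigskip
\centerline{PART I. ROUGH MULTIPLICATION OPERATORS}
\bigskip

In this part functions are identified with multiplication operators on $L^2(\T^d)$. We define compressible sets of functions and show that the Hessians of $F$ form such a set.

\section{Compressible functions}

\subsection{Definition and statement}
For a bounded operator $Q$ let
$$[Q]_T=\sum_{|m-m'|\le T}\Pi_mQ\Pi_{m'} .$$
Summing over the diagonals $m-m'=l$, we get
\begin{equation}\label{band}
\nr{[Q]_T}\le(2T+1)\sup_{|m-m'|\le T}\nr{\Pi_mQ\Pi_{m'}} .
\end{equation}
A bounded subset of $L^\infty$ is {\it compressible} if there is a constant $C$ with the following property. For each $W$ in the set and each $T\ge2$, there is a trigonometric polynomial $W'$ with at most $T^C$ frequencies such that
\begin{equation}\label{comp}
[W-W']_T=Q_1+Q_2,\qquad\nr{Q_1}\le1/T,\qquad\nr{Q_2}_{HS}\le T^C .
\end{equation}
Here $\nr{\ }_{HS}$ is the Hilbert-Schmidt norm.

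\begin{Prop}\label{pComp}
Let $\cV$ be a bounded subset of $C^1(\T^d,\R^2)$, whose elements take their values in a fixed compact subset of $\cD$. Then the functions
$$W(x)=F_{u\bar u}(x,u(x),\bar u(x)),\qquad u\in\cV,$$
form a compressible set.
\end{Prop}

\subsection{The case $d\ge3$}
Multiply $F_{u\bar u}$ by a smooth cut-off in $u\in\R^2$ and expand it in a Fourier series on a large square. This gives
\begin{equation}\label{exp}
W=\sum_{\xi\in\Z^2}c_\xi g_\xi,\qquad
\sum_\xi(1+|\xi|)\nr{c_\xi}_\cX\ls1,\qquad\nr{g_\xi}_{C^1}\ls1+|\xi| .
\end{equation}
In both cases below we take $Q_2=0$.

\begin{proof}[Proof for {\rm(X2)}]
We may assume $\alpha\le1$. By \eqref{exp}, $W$ is bounded in $L^\infty\cap H^\alpha$. Its smooth dyadic pieces satisfy $\nr{W_R}_{L^\infty}\ls1$ and $\nr{W_R}_{L^2}\ls R^{-\alpha}$, and hence
$$\nr{W_R}_{L^{(d+2)/2}}\ls R^{-4\alpha/(d+2)} .$$
The Strichartz estimate of Bourgain and Demeter \cite{BD15} says that, for every $\delta>0$,
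$$\nr{e^{it\Delta}f}_{L^{2(d+2)/d}(\T^{d+1})}\le C_\delta R^\delta\nr f$$
if $\hat f$ is supported in $[-R,R]^d$. By Galilean invariance the cube may have any position. For an eigenfunction, $|e^{it\Delta}f|=|f|$.

Cut $\Z^d$ into cubes of side $R$. The operator $W_R$ couples each cube to $O(1)$ cubes. So the inequalities of H\"older and Cauchy-Schwarz give, with $\delta=\alpha/(d+2)$,
$$\nr{\Pi_mW_R\Pi_{m'}}\ls R^{-2\alpha/(d+2)}\qquad\forall m,m' .$$
By \eqref{band} we can take $W'=\sum_{R\le T^C}W_R$.
\end{proof}

\begin{proof}[Proof for {\rm(X3)}]
By \cite[Theorem 1.1]{AJM12}, the Fourier coefficients of $|e^{it\Delta}f|^2$ on $\T^{d+1}$ have $l^{d+1}$-norm $\ls\nr f^2$. By polarization, $\nr{\widehat{f\bar g}}_{l^{d+1}}\ls\nr f\nr g$ for any two eigenfunctions. Therefore, with $s_0=1+\frac1d$,
\begin{equation}\label{ajm}
\nr{\Pi_mw\Pi_{m'}}\ls\nr{\hat w}_{l^{s_0}}
\end{equation}
for every function $w$.

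Replace each $g_\xi$ in \eqref{exp} by its Jackson mean of order $R$. We obtain a function $W''$ with $\nr{W-W''}_{L^\infty}\ls1/R$ and $\nr{\hat W''}_{l^s}\ls R^{d/2}$. Let $W'$ consist of the Fourier terms of $W''$ of modulus $>\zeta$. There are $\ls(R^{d/2}/\zeta)^s$ of them, and the other coefficients have $l^{s_0}$-norm $\ls\zeta^{1-s/s_0}R^{d/2}$. By \eqref{band} and \eqref{ajm} it suffices to choose first $R$, and then $1/\zeta$, to be large powers of $T$.
\end{proof}

\subsection{The case $d\le2$}
Here we only use that $W$ is bounded in $L^2$, say $\nr W_{L^2}\le1$. Let $S_m=\{a\in\Z^d:|a|^2=m\}$. As in Zygmund's inequality \cite{Zy74}, a vector $c\ne0$ has at most two representations $c=a-b$ with $a\in S_{m+l}$, $b\in S_m$. Hence
\begin{equation}\label{hs}
\nr{\Pi_{m+l}w\Pi_m}_{HS}^2\le2\nr w_{L^2}^2\qquad\text{if }\hat w(0)=0 .
\end{equation}
For $d=1$ the pair $(c,l)$ determines $a$ and $b$. Then $[W-\hat W(0)]_T$ has Hilbert-Schmidt norm $\ls\sqrt T$, and we are done.

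Let $d=2$. We must show that few of the blocks \eqref{hs} are large. For sequences $f\ge0$ on $S_{m+l}$ and $g\ge0$ on $S_m$, put
$$(f\star g)(c)=\sum_{a-b=c}f(a)g(b)\quad(c\ne0),\qquad(f\star g)(0)=0 .$$
Then $\nr{f\star g}^2\le2\nr f^2\nr g^2$.

\begin{Lem}\label{lOrth}
Let $m\ne m'$, and let $m,m',m+l,m'+l$ be positive. Let $f,g,f',g'\ge0$ be sequences of $l^2$-norm $\le1$ on $S_{m+l},S_m,S_{m'+l},S_{m'}$. If one of them is bounded by $\delta$, then
$$\ip{f\star g,f'\star g'}\ls\delta^{1/48}.$$
\end{Lem}

\begin{proof}
Suppose $m>m'$, and let $r_1,\dots,r_4$ be the radii of the four circles. Since $r_1^2-r_2^2=r_3^2-r_4^2$,
$$|r_1-r_2|\le|r_3-r_4|<r_3+r_4<r_1+r_2 .$$
Take a subset of each circle, and let $J_1\le\dots\le J_4$ be their cardinalities in increasing order. Let $Q$ be the number of solutions of $a-b=a'-b'\ne0$ in these subsets.

The vectors $a,-b,-a',b'$ have sum zero, and no two of them have sum zero. Indeed $a=a'$ would give $m=m'$, and so would $a=-b'$, $b=-a'$. Two circles with different centers meet at most twice, so $Q\le2J_1J_2$. Lemma \ref{lES} gives $Q\ls J_4^{11/6}$. Thus
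$$\frac Q{(J_1J_2J_3J_4)^{1/2}}\ls
\Big(\frac{J_1^{1/2}}{J_4^{1/2}}\Big)^{3/4}
\Big(\frac{J_4^{4/3}}{J_1^{3/2}}\Big)^{1/4}=J_4^{-1/24},$$
and so $Q\ls(J_1J_2J_3J_4)^{\frac12-\frac1{96}}$.

Now decompose each sequence into its level sets $\{2^{-j-1}<f\le2^{-j}\}$. Such a set has at most $4^{j+1}$ elements, so $f$ contributes the factor
$$\sum_{2^{-j-1}<\max f}2^{-j}\,4^{(j+1)(\frac12-\frac1{96})}\ls(\max f)^{1/48},$$
and the same holds for $g,f',g'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pComp} for $d=2$]
Let $\zeta=1/(T(2T+1))$ and $\delta=(c_0\zeta^2)^{48}$, with $c_0$ small. Let $W'$ consist of the mean of $W$ and of its Fourier terms of modulus $>\zeta\delta^2/3$. It has at most $T^C$ frequencies. Let $w$ be the modulus of the Fourier transform of $W-W'$.

Fix $l$, and call $m$ bad if $\nr{\Pi_{m+l}(W-W')\Pi_m}>\zeta$. For a bad $m$ there are unit sequences $f_m,g_m\ge0$ with $\ip{w,f_m\star g_m}>\zeta$. The parts of $f_m$ and $g_m$ that exceed $\delta$ have $l^1$-norm $\le1/\delta$, so the term formed by these two parts is at most $\zeta/3$. After restricting $f_m,g_m$ to suitable subsets we can therefore assume that one of them is bounded by $\delta$, and that $\ip{w,f_m\star g_m}\ge\zeta/3$.

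Take $\nu$ bad values with $m,m+l>0$. By Lemma \ref{lOrth},
$$(\nu\zeta/3)^2\le\Big\Vert\sum_mf_m\star g_m\Big\Vert^2\le2\nu+Cc_0\zeta^2\nu^2 .$$
Hence $\nu\ls\zeta^{-2}$ if $c_0$ is small. Let $Q_2$ be the sum of the bad blocks with $|l|\le T$, and $Q_1$ the sum of the other blocks. Then \eqref{comp} follows from \eqref{band} and \eqref{hs}.
\end{proof}

\bigskip\bigskip
\centerline{PART II. THE HOMOLOGICAL EQUATIONS}
\bigskip

In this part we attach a decomposition of $\Z^d$ to any finite set of frequencies. We use it to estimate the measure of the resonances of a Floquet operator. Then we solve the homological equations.

\section{Decomposition of $\Z^d$}\label{sDec}

\subsection{Blocks and types}
Let $\cS=-\cS\subset\Z^d$ be finite and let $T\ge1$. Join $a$ and $b$ by an edge if
$$b-a\in\cS\qquad\text{and}\qquad\big||b|^2-|a|^2\big|\le T .$$
The label $(b-a,|b|^2-|a|^2)$ of an edge takes fewer than $D=1+(2T+1)\#\cS$ values. The {\it block} $[a]$ is the connected component of $a$. Let $\La(a)\subset\R^d$ be the span of $[a]-a$, and let $a_\La$ denote the orthogonal projection of $a$ on a subspace $\La$. The {\it type} of $a$ is the pair $(\La(a),a_{\La(a)})$.

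\begin{Prop}\label{pTypes}
\begin{itemize}
\item[(i)] The type of $a$ determines the set $[a]-a$ and the function $c\mapsto|a+c|^2-|a|^2$ on it. Different points of a block have different types.
\item[(ii)] There are at most $t=(d+1)D^{2^d}$ types. In particular $\#[a]\le t$.
\end{itemize}
\end{Prop}

\begin{proof}
Let $[a]^\La$ be the set of points that can be reached from $a$ by edges parallel to $\La$. For $c\in\La$ we have
$$|a+c|^2-|a|^2=2a_\La\cdot c+|c|^2 .$$
So $(\La,a_\La)$ determines $[a]^\La-a$. Moreover $b\mapsto b_\La$ is injective on $[a]^\La$. This proves (i).

Call $(\La,a_\La)$ admissible if $[a]^\La-a$ spans $\La$. Let $t_j$ be the number of admissible pairs with $\dim\La=j$, so that $t_0=1$. If $(\La,a_\La)$ is admissible, then so is $(\La,b_\La)$ for every $b\in[a]^\La$. Hence $\#[a]^\La\le t_j$.

Let $(\La',a_{\La'})$ be admissible of dimension $j+1$. Suppose that $\La\subsetneq\La'$ and that $(\La,a_\La)$ is admissible. Then there is an edge from some $b\in[a]^\La$ to $b+c$, with $c\in\La'\setminus\La$, and $\La+\R c$ again gives an admissible pair. Starting from $\{0\}$, we find in this way such a $\La$ with $\La+\R c=\La'$. The pair $(\La,a_\La)$, the vector $b-a$ and the label $(c,l)$ of the edge determine $\La'$ and
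$$a\cdot c=\tfrac12(l-|c|^2)-(b-a)\cdot c .$$
So they determine $a_{\La'}$. It follows that $t_{j+1}\le Dt_j^2$, and $t_j\le D^{2^j-1}$. Every type is admissible.
\end{proof}

\subsection{The block algebra}
For a type $\tau$, and $c$ in the corresponding set $[a]-a$, define $U_{\tau,c}e_a=e_{a+c}$ if $a$ has type $\tau$, and $U_{\tau,c}e_a=0$ otherwise. If $a$ has type $(\La,a_\La)$, then $a+c$ has type $(\La,a_\La+c)$. So these operators span a unital $*$-algebra $\fA$. There are at most $t^2$ of them, and each maps eigenfunctions to eigenfunctions. This proves the following.

\begin{Lem}\label{lAlg}
If $\cZ$ is spanned by $z$ eigenfunctions, then $\fA\cZ\supset\cZ$ is spanned by at most $t^2z$ eigenfunctions. The orthogonal projector on $\fA\cZ$ commutes with $N$ and with $\fA$.
\end{Lem}

We denote the block-diagonal part of an operator by
$$Q^\sharp=\sum_{[a]}1_{[a]}Q1_{[a]} .$$
The map $Q\mapsto Q^\sharp$ commutes with $Q\mapsto[Q]_T$, and it is a contraction for $\nr{\ }$ and for $\nr{\ }_{HS}$. For a function $W$ we have $W^\sharp=\sum_{\tau,c}\hat W(c)U_{\tau,c}\in\fA$.

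\subsection{Stable points}
Consider also a second pair $\cS'\supset\cS$, $T'\ge T$, whose objects we mark with a prime. Then $\La(a)\subset\La'(a)$. We call $a$ {\it stable} if $\La(a)=\La'(a)$, that is, if its two types coincide.

\begin{Lem}\label{lStable}
The projector on the unstable points belongs to $\fA'$. A block $[a]'$ contains at most $t$ stable points. As $a$ runs over the stable points, there are at most $t$ possibilities for the set $[a]'-a$, together with the function $|a+c|^2-|a|^2$ on it and the subset of those $c$ for which $a+c$ is stable.
\end{Lem}

\begin{proof}
By Proposition \ref{pTypes}(i), the primed type of $a$ determines both graphs on $[a]'$, up to translation by $a$. So it determines which points of $[a]'$ are stable. For a stable point, the primed type is one of the at most $t$ unprimed types.
\end{proof}

It is essential that these bounds involve $t$ and not $t'$.

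\section{Small divisor estimates}\label{sSD}

\subsection{Floquet operators}
Let $\theta>0$ be a small absolute constant, to be fixed in Lemma \ref{lCross}. Let $|\ep|\le\g\le1$, and let $\cB\subset\R^\cA$ be a ball of radius $h\le\g$ with center in $U$. Let $\la(\om)\in\R^\cA$ and $u(\f,\om)\in\cV$ be smooth on $\T^\cA\times\cB$, where $\cV$ is a fixed set as in Proposition \ref{pComp}. We put
\begin{equation}\label{defS}
S=\Om+\diag\la+\ep R^{-1}\nabla^2G(x,u)R,\qquad\cK=i\om\cdot\p_\f+\s S .
\end{equation}
The operator $\cK$ acts in $L^2(\T^\cA,Y_\C)$. The compression of $\nabla^2G(x,u)$ to $Y^+$ or to $Y^-$ is multiplication by the real function $W=F_{u\bar u}(x,u,\bar u)$. We assume that
\begin{equation}\label{hyp}
\begin{array}{l}
\nr{S-\Om}\le\g,\qquad\nr{\p_\f W}_{L^\infty}+\g\nr{\p_\om W}_{L^\infty}\ls1,\\[2pt]
|\p_\om^\nu\la|+|\ep|\,\nr{\p_\om^\nu\nabla^2G(x,u)}_{L^\infty}\le\theta h^{1-\nu},\qquad\nu=1,2,
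\end{array}
\end{equation}
where the derivatives are taken in any unit direction.

A real number $\mu$ is a {\it $\delta$-frequency} at $\om$ if $\mu=0$, or if there is a smooth $\Psi:\T^\cA\to H^2$, of norm $1$ in $L^2(\T^\cA,Y_\C)$, such that
\begin{equation}\label{quasi}
\nr{(\cK-\mu)\Psi}\le\g\delta,\qquad\nr{\p_\f\Psi}\le\theta,\qquad
\min_\pm\nr{(\s\mp1)\Psi}\le\theta .
\end{equation}
Since $S-N$ is bounded, \eqref{quasi} with $\delta\le1$ implies
\begin{equation}\label{energy}
\nr{(\s N-\mu)\Psi}\ls1 .
\end{equation}

\begin{Prop}\label{pSD}
There are constants $C_1,C_2$ with the following property. Let $k\in\Z^\cA\setminus0$ and
$$T_0\ge\max\big(C_1,|k|,\g/h,\fb(\g)\big),\qquad\delta\le T_0^{-C_2}.$$
Then, for $\om\in\cB$ outside a set of measure $\ls h^n/T_0$, any two $\delta$-frequencies satisfy
$$|\om\cdot k+\mu_1-\mu_2|>\g\delta .$$
\end{Prop}

The proof takes up the rest of this section.

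\subsection{Scales}
Let $\ell_*=\lceil2(d+1)/\theta^2\rceil$, and consider scales $T_0,\dots,T_{\ell_*}$ with $T_{\ell+1}\ge T_\ell^2$. We construct increasing sets $\cS_\ell$ and increasing subspaces $\cZ_\ell\subset L^2(\T^d)$, none of which depend on $(\f,\om)$. Put $\cS_{-1}=\emptyset$ and $\cZ_{-1}=0$.

Let $T=T_\ell$. By \eqref{hyp} we can choose $\ls T^{4n}$ of the functions $W(\f,\om)$ which form a $T^{-2}$-net in $L^\infty$ for all of them. Apply \eqref{comp} to each function of the net. Let $\cS_\ell$ consist of $\cS_{\ell-1}$, of the frequencies of all these polynomials $W'$, and of their negatives. The pair $(\cS_\ell,T_\ell)$ defines blocks $[a]_\ell$, an algebra $\fA_\ell$ and a map $\sharp$. Each $[W']_T$ is block-diagonal, so on the net
$$[W-W^\sharp]_T=(Q_1-Q_1^\sharp)+Q,\qquad Q=Q_2-Q_2^\sharp .$$
The operator
$$\Gamma=\sum_{\rm net}\sum_m\Pi_mQQ^*\Pi_m$$
is positive, commutes with $N$ and has trace $\le T^C$. Let $\cZ$ be the span of
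\begin{itemize}
\item[--] the eigenvectors of $\Gamma$ with eigenvalue $>T^{-4}$;
\item[--] the $e_a$ with $|a|^2\le2T$;
\item[--] the $e_{\pm a}$ with $|\hat V(a)|>\g/T$, of which there are at most $2T^q\fb(\g)\le2T^{q+1}$.
\end{itemize}
Let $\cZ_\ell=\fA_\ell(\cZ+\cZ_{\ell-1})$, and let $\sP_\ell$ be the orthogonal projector on it.

By construction $\nr{(1-\sP_\ell)\Pi_mQ}\le T^{-2}$. Therefore, if $\chi$ is the spectral projector of $N$ for an interval of length $T_\ell$, then
\begin{equation}\label{approx}
\nr{(1-\sP_\ell)\chi(W-W^\sharp)\chi}\ls1/T_\ell .
\end{equation}
This holds first on the net, and then for all $(\f,\om)$.

By Proposition \ref{pTypes}, Lemma \ref{lAlg} and induction on $\ell$, the number of types at level $\ell$ and the dimension of $\cZ_\ell$ are at most $T_\ell^{C_0}$. The constant $C_0$ does not depend on the choice of scales, because $T_{\ell-1}\le T_\ell^{1/2}$. We now fix
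$$T_{\ell+1}=T_\ell^{8C_0+3},\qquad C_2=(8C_0+3)^{\ell_*},$$
so that $\delta\le1/T_{\ell_*}$.

Let $\sQ_\ell$ be the projector on the points which are unstable for the pair of levels $\ell,\ell+1$. The dimension of $\La(a)$ can increase at most $d$ times, so
\begin{equation}\label{pigeon}
\sum_{\ell<\ell_*}(\sQ_\ell+\sP_{\ell+1}-\sP_\ell)\le d+1 .
\end{equation}
We let $\sP_\ell$, $\sQ_\ell$ and $W^\sharp$ act on both components of $Y_\C=Y^+\oplus Y^-$.

\subsection{Reduction to models}
A {\it model} consists of a Hilbert space $\fh$, a self-adjoint involution $\tilde\s$, a family of self-adjoint operators $\tilde S(\f,\om)$ and an orthogonal projector $\sP$. Its Floquet operator is $\tilde\cK=i\om\cdot\p_\f+\tilde\s\tilde S$. The models of level $\ell<\ell_*$ are the following.
\begin{itemize}
\item[(a)] $\fh=\C$, $\tilde\s=1$, $\tilde S=0$, $\sP=1$.
\item[(b)] $\fh=Y_\C$, $\tilde\s=\s$, $\tilde S=S-l\s$, $\sP=\sP_\ell$. Here $l$ is an eigenvalue of $\s N$ on the range of $\sP_\ell$.
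\item[(c)] $\fh=l^2([a]_{\ell+1})$, where $a$ is stable for the levels $\ell,\ell+1$. Here $\tilde\s=\pm1$, the operator $\tilde S$ is the compression of $N-|a|^2+\ep W$, and $\sP$ is the projector on the stable points.
\end{itemize}
The matrix of $W$ is invariant under translations of $\Z^d$. By Lemma \ref{lStable} there are therefore $\ls T_\ell^{C_0}$ models of level $\ell$, up to translation, and in each of them $\sP$ has rank $\le2T_\ell^{C_0}$. By \eqref{hyp},
\begin{equation}\label{der}
\nr{\p_\om\tilde S}\le\theta,\qquad\nr{\p_\om^2\tilde S}\le\theta/h .
\end{equation}
A smooth unit vector $\tilde\Psi\in L^2(\T^\cA,\fh)$ in the domain of $\tilde\cK$ is called {\it localized} if
$$\nr{\p_\f\tilde\Psi},\quad\min_\pm\nr{(\tilde\s\mp1)\tilde\Psi},\quad
\nr{(1-\sP)\tilde\Psi}\quad\le\ 3\sqrt\theta .$$

\begin{Lem}\label{lModel}
Let $\mu_1,\mu_2$ be $\delta$-frequencies at $\om$. Then there is a level $\ell<\ell_*$ such that, for $j=1,2$, there are a model of level $\ell$, a localized vector $\tilde\Psi_j$ and an integer $l_j$ with
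$$|l_j-\mu_j|\le T_0,\qquad\nr{(\tilde\cK_j+l_j-\mu_j)\tilde\Psi_j}\ls\g/T_{\ell+1}.$$
\end{Lem}

\begin{proof}
For $\mu_j=0$ we use model (a). By \eqref{pigeon} there is an $\ell$ such that each of the (at most two) vectors in \eqref{quasi} satisfies
$$\nr{\sQ_\ell\Psi}\le\theta,\qquad\nr{(\sP_{\ell+1}-\sP_\ell)\Psi}\le\theta .$$
We treat these vectors separately and drop the index $j$. Let $\Psi^\circ=(1-\sP_{\ell+1})\Psi$.

\smallskip
{\it Case I: $\nr{\Psi^\circ}\le\sqrt\theta$.} Then $\nr{(1-\sP_\ell)\Psi}\le2\sqrt\theta$. By \eqref{energy}, $\s N$ has an eigenvalue $l$ on the range of $\sP_\ell$ with $|l-\mu|\ls1$. We take model (b) and $\tilde\Psi=\Psi$.

\smallskip
{\it Case II: $\nr{\Psi^\circ}>\sqrt\theta$.} Let $T=T_{\ell+1}$, let $\sharp$ refer to level $\ell+1$, and put
$$\cK^\sharp=i\om\cdot\p_\f+\s(N+\ep W^\sharp).$$
This operator commutes with $\sP_{\ell+1}$. Let $\chi$ be the spectral projector of $\s N$ for $[\mu-\frac T2,\mu+\frac T2]$, and let $\chi'=\chi(1-\sP_{\ell+1})$. By \eqref{energy}, $\nr{(1-\chi)\Psi}\ls1/T$. We claim that
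\begin{equation}\label{claim}
\nr{\chi'(S-N-\ep W^\sharp)\Psi}\ls\g/T .
\end{equation}

We may assume that $T>\max_{a\in\cA}|a|^2$ and that $\chi'\ne0$. The definition of $\cZ$ gives $\nr{\chi'(\Om+\diag\la-N)}\le\g/T$. In the terms with a factor $\ep$ we can replace $\Psi$ by $\chi\Psi$, at the cost $O(\g/T)$. Since $\chi'\ne0$, the range of $\chi$ contains a mode with $|a|^2>2T$. So this range lies in one of the spaces $Y^\pm$, and contains only modes with $|a|^2>T$. On these modes $R=1$, and hence
$$\chi'R^{-1}\nabla^2G\,R\chi=\chi'W\chi .$$
Now \eqref{claim} follows from \eqref{approx}.

By \eqref{quasi} and \eqref{claim}, $\chi(\cK^\sharp-\mu)\Psi^\circ=O(\g/T)$. Since $\chi\,\ep W^\sharp(1-\chi)\Psi^\circ=O(\g/T)$, it follows that
$$(\cK^\sharp-\mu)\chi\Psi^\circ=f+O(\g/T),\qquad f=(1-\chi)\s\ep W^\sharp\chi\Psi^\circ .$$
The vector $g=(\s N-\mu)^{-1}f$ satisfies $\nr g+\nr{\p_\f g}\ls\g/T$. Therefore $(\cK^\sharp-\mu)g=f+O(\g/T)$, and $\Psi'=\chi\Psi^\circ-g$ satisfies
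$$\nr{(\cK^\sharp-\mu)\Psi'}\le C\g/T .$$

With this constant $C$, consider the quadratic form
$$\mathsf q(\Phi)=\nr{\p_\f\Phi}^2+\nr{\sQ_\ell\Phi}^2+\nr{1_{|\s N-\mu|>T_0}\Phi}^2
+\Big(\frac{\theta T}{C\g}\Big)^2\nr{(\cK^\sharp-\mu)\Phi}^2 .$$
The projector $\sQ_\ell$ commutes with $\chi$, and by Lemma \ref{lStable} it commutes with $\sP_{\ell+1}$. If $C_1$ is large, we get $\nr{\Psi'}^2\ge\theta/2$ and
$$\mathsf q(\Psi')\le4\theta^2\le8\theta\nr{\Psi'}^2 .$$
Both $\mathsf q$ and $\nr{\ }^2$ are sums over the blocks of level $\ell+1$ in $Y^+$ and in $Y^-$. So one of the components of $\Psi'$ gives, after normalization, a unit vector $\tilde\Psi$ with $\mathsf q(\tilde\Psi)\le8\theta<1$. Say that it lies in $Y^\pm$. Its block must contain a stable point $a$ such that $l=\pm|a|^2$ satisfies $|l-\mu|\le T_0$. We take model (c) with this point and this sign.
\end{proof}

\subsection{Resonances between two models}
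The next lemma replaces the usual argument by variation of eigenvalues. That argument does not apply directly, since the models are neither finite-dimensional nor monotone in $\om$.

\begin{Lem}\label{lCross}
Consider two models, and let $D\ge1$ be an integer bounding the product of the ranks of their projectors. Let $k\ne0$, $l\in\Z$ and $\delta'>0$. If $\theta$ is small enough, then the set of $\om\in\cB$ for which there are localized vectors with
$$\nr{(\om\cdot k+l+\tilde\cK_1\otimes1-1\otimes\tilde\cK_2)\,
\tilde\Psi_1\otimes\tilde\Psi_2}<\delta'$$
has measure $\ls D^3\delta'h^{n-1}$.
\end{Lem}

\begin{proof}
The set is open in $\cB$, so it suffices to estimate it on each line $\om=\om_0+te$, $e=k/|k|$. Let $\cG(t)$ be the operator in the statement, multiplied on the left by $\tilde\s_1\otimes\tilde\s_2$. It is symmetric, and
$$\cG'=\tilde\s_1\otimes\tilde\s_2\,\big(|k|+ie\cdot(\p_{\f_1}-\p_{\f_2})\big)
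+\tilde S_1'\otimes\tilde\s_2-\tilde\s_1\otimes\tilde S_2' .$$
Let $(\ ,\ )$ be the Hermitian product, and let $\nr{\ }_1$ be the $H^1$-norm in $(\f_1,\f_2)$. By \eqref{der},
\begin{equation}\label{form}
\nr{\cG''}\le1/h,\qquad|(\cG'\Xi,\Xi)|\le2|k|\,\nr\Xi_1^2\quad\forall\,\Xi .
\end{equation}

Let $\mathcal E$ be the space of constant functions with values in $\sP\fh_1\otimes\sP\fh_2$. Its dimension is at most $D$. Let $\Xi=\tilde\Psi_1\otimes\tilde\Psi_2$ be a product of localized vectors, and let $\Xi^\perp$ be its component orthogonal to $\mathcal E$. Using Poincar\'e's inequality, we get with absolute constants
\begin{equation}\label{loc}
\nr{\Xi^\perp}_1^2=O(\theta),\qquad|k|^{-1}(\cG'\Xi,\Xi)=\pm1+O(\sqrt\theta).
\end{equation}
The two signs are treated in the same way, and we take $+$.

Consider an interval of length $h/(16D)$, and a point $t_0$ in it. Suppose that it contains resonant points $t_1,\dots,t_{2D}$ at mutual distances $\ge32D\delta'$, with vectors $\Xi_1,\dots,\Xi_{2D}$. By symmetry,
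$$\big|\big((\cG(t_\alpha)-\cG(t_\beta))\Xi_\alpha,\Xi_\beta\big)\big|\le2\delta' .$$
Dividing by $t_\alpha-t_\beta$ and using \eqref{form}, we get $|(\cG'(t_0)\Xi_\alpha,\Xi_\beta)|\le1/(8D)$ for $\alpha\ne\beta$. By \eqref{loc}, the Hermitian matrix $|k|^{-1}(\cG'(t_0)\Xi_\alpha,\Xi_\beta)$ is therefore $\ge\frac12$.

The vectors $c\in\C^{2D}$ for which $\sum c_\alpha\Xi_\alpha\perp\mathcal E$ form a space of dimension at least $D$. On this space \eqref{form} gives
$$\tfrac12|c|^2\le2\Big\Vert\sum_\alpha c_\alpha\Xi_\alpha^\perp\Big\Vert_1^2 .$$
Summing over an orthonormal basis of it, we obtain
$$\tfrac12D\le2\sum_\alpha\nr{\Xi_\alpha^\perp}_1^2=O(\theta)D .$$
We fix $\theta$ so small that this is impossible. Then the resonant points of the interval are covered by $2D$ intervals of length $64D\delta'$. A chord of $\cB$ is covered by $O(D)$ intervals of length $h/(16D)$, and the lemma follows.
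\end{proof}

\begin{proof}[Proof of Proposition \ref{pSD}]
Suppose that $|\om\cdot k+\mu_1-\mu_2|\le\g\delta$. By Lemma \ref{lModel}, $\om$ belongs to one of the sets of Lemma \ref{lCross}, for two models of the same level $\ell$, with
$$D\ls T_\ell^{2C_0},\qquad\delta'\ls\g/T_{\ell+1},\qquad|l|=|l_1-l_2|\ls T_0 .$$
We sum over the levels, the pairs of models and $l$. Since $\g\le T_0h$, the total measure is
$$\ls\sum_{\ell<\ell_*}T_\ell^{2C_0}\,T_0\,T_\ell^{6C_0}\,
\frac{T_0h}{T_{\ell+1}}\,h^{n-1}\ls\frac{h^n}{T_0}.\qedhere$$
\end{proof}

\section{The homological equations}

Let $\pi P$ be the block-diagonal part of an operator $P$ with respect to
\begin{equation}\label{split}
Y_\C=(Y_0)_\C\oplus Y_\perp^+\oplus Y_\perp^- .
\end{equation}
The projection $\pi$ preserves real operators and Hamiltonian operators. We say that $B$ is a {\it normal form} if $B-J\Om$ is bounded, Hamiltonian and fixed by $\pi$. A real normal form can be written $B=B_0\oplus JA$, where $A$ is self-adjoint, commutes with $J$ and has compact resolvent. We then put
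$$\Sigma(B)=\{0\}\cup\spec A\cup(-\spec A).$$

\begin{Prop}\label{pHom}
Let $\om_0\in\R^\cA$ and $K\ge1$. Let $B$ be a real normal form with $\nr{B-J\Om}\le\g$ and $\nr{B_0^2}\le\g^2\ka^4$, and assume that
\begin{equation}\label{mel}
\dist\big(\om_0\cdot k,\Sigma(B)-\Sigma(B)\big)\ge\g\ka,\qquad0<|k|\le K .
\end{equation}
Let $\om\in\C^\cA$ and the normal form $B'$ satisfy $|\om-\om_0|,\nr{B'-B}\le\g\ka^4$. If $\g$ and $K\ka$ are small enough, then for $|k|\le K$ the equations
$$i(\om\cdot k)y-B'y=f,\qquad i(\om\cdot k)X-[B',X]=P$$
have unique solutions, with $y\in H^2$ and with $X$ bounded and preserving $H^2$. For $k=0$ it is understood that $f,y\in(Y_\perp)_\C$ and $\pi P=\pi X=0$. Moreover
$$\nr y\ls\g^{-1}\ka^{-3}\nr f,\qquad\nr X\ls\g^{-1}\ka^{-3}\nr P,$$
and $X$ is Hamiltonian if $P$ is.
\end{Prop}

\begin{proof}
We treat the second equation. The first one is treated in the same way, using that $0\in\Sigma(B)$.

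The operator $B_\perp=0\oplus JA$ is skew-adjoint. It has an orthonormal basis of eigenvectors adapted to \eqref{split}, with eigenvalues in $i\Sigma(B)$. In this basis
$$\cT X=i(\om_0\cdot k)X-[B_\perp,X]$$
multiplies the matrix elements by numbers $is$ with $s$ real and $|s|\ge\g\ka$. For $k\ne0$ this is \eqref{mel}. For $k=0$ and $\pi X=0$ it follows from \eqref{nonres}, since $\g$ is small. So $\cT$ is injective.

Following \cite{BDM83}, choose $g\in L^1(\R)$ with $\nr g_{L^1}\ls(\g\ka)^{-1}$ and $\int g(t)e^{its}dt=1/(is)$ for $|s|\ge\g\ka$. Then
$$\cT^{-1}P=\int g(t)e^{it\om_0\cdot k}e^{-tB_\perp}Pe^{tB_\perp}\,dt,
\qquad\nr{\cT^{-1}}\ls(\g\ka)^{-1}.$$
The operator $\cT^{-1}P$ preserves $H^2$, because its commutator with $B_\perp$ is bounded.

The map $\fn=[B_0\oplus0,\,\cdot\,]$ commutes with $\cT$. It satisfies $\nr\fn\le2\g$ and
$$\nr{\fn^3}\le8\nr{B_0}\nr{B_0^2}\le8\g^3\ka^4 .$$
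Hence $\nr{(\cT^{-1}\fn)^3}\ls\ka$, and the Neumann series gives $\nr{(\cT-\fn)^{-1}}\ls\g^{-1}\ka^{-3}$. Passing from $(\om_0,B)$ to $(\om,B')$ is a bounded perturbation of norm $\ls K\g\ka^4$, so a second Neumann series finishes the construction. The last statement follows from uniqueness, applied to $JX^tJ$.
\end{proof}

\bigskip\bigskip
\centerline{PART III. KAM}
\bigskip

\section{The iteration}

\subsection{The unknowns}
We look for $u=R(\f)(u_*+w(\f))$ and $\om'=\om+\la$. With an auxiliary vector $\nu\in\R^\cA$, which will vanish in the limit, we define the error
$$E=\om\cdot\p_\f w-J\big(\Om w+(\diag\la)(u_*+w)+\ep R^{-1}\nabla G(x,u)\big)
-\sum_{a\in\cA}\nu_ae_a .$$
If $H$ is the Hamiltonian of $(*)_{\om'}$, then
\begin{equation}\label{orig}
\om\cdot\p_\f u-J\nabla H(u)=R\Big(E+\sum\nu_ae_a\Big).
\end{equation}
The derivative of $E$ with respect to $w$ is
$$L=\om\cdot\p_\f-JS=-i\cK,$$
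with $S$ and $\cK$ as in \eqref{defS}. Given a symplectic $M(\f)$ and a normal form $B$, we define the Hamiltonian operator $P(\f)$ by
\begin{equation}\label{conj}
LM=M(\om\cdot\p_\f-B-P).
\end{equation}
We shall make $E$ and $P$ tend to zero together.

We measure $w$ in $W^{2,p}\subset C^1$, the error $E$ in $L^p$, and operators in the norm of $Y_\C$. Choose $\rho$ so that the values of $u_0(\f)$, $|\Im\f|\le2\rho$, stay in a compact subset of $\cD$. On this strip, and for small $w$, the functions $\nabla G(x,u)$ and $\nabla^2G(x,u)$ are bounded and holomorphic in $(\f,w)$, with values in $L^\infty$. The operator $S-N$ is bounded on every $L^s$, because $V\in L^1$.

\subsection{The induction}
{\it Choice of constants.} Let
$$\beta_j=e^{-(3/2)^j},\quad\ka_j=e^{-(5/4)^j},\quad K_j=4^j,\quad
\rho_j=(1+2^{-j})\rho,\quad h_j=\g\ka_j^4 .$$
The induction starts at a large index $j_*$, which does not depend on $\ep$ and $\g$. We start from
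$$w=0,\qquad\la=\nu=0,\qquad M=1,\qquad B=J\Om,\qquad U_{j_*}=U .$$
Then $\nr E_{L^p}+\nr P\le C_3|\ep|$ for some $C_3\ge1$. We put
$$\eta=C_3|\ep|/\beta_{j_*},\qquad\vartheta=\sum_{j\ge j_*}\beta_j^{1/2},$$
and we assume that $\eta\le\g$. This is the condition $|\ep|\le c\g$ of the theorem. The number $\vartheta$ is as small as we wish when $j_*$ is large.

The parameter sets are the compact sets
\begin{multline}\label{Uj}
U_{j+1}=\big\{\om\in U_j:\ \dist\big(\om\cdot k,\Sigma(B_j)-\Sigma(B_j)\big)\ge\g\ka_j\\
\text{for all }0<|k|\le K_j\big\}.
\end{multline}
Let $O_j$ be the complex $h_j$-neighborhood of $U_j$.

\begin{Prop}\label{pIter}
If $j_*$ is large and $\g$ is small, then there are $w_j,\la_j,\nu_j,M_j,B_j$ for all $j\ge j_*$ with the following properties. They are holomorphic for $|\Im\f|<\rho_j$, $\om\in O_j$, and real for real arguments. $B_j$ is a normal form, $M_j$ is symplectic, and $M_j^{\pm1}$ are holomorphic also as operators on $H^2$. Moreover:
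\begin{itemize}
\item[(a)] $\nr{E_j}_{L^p}+\nr{P_j}\le\eta\beta_j$;
\item[(b)] $\nr{(B_j)_0^2}\le\g^2\ka_j^4$ on $U_j$;
\item[(c)] the quintuple $x_j=(\g w_j,\g M_j,\la_j,\nu_j,B_j)$ satisfies, for $j>j_*$,
$$\nr{x_j-x_{j-1}}+\g\nr{\p_\om(x_j-x_{j-1})}\le\eta\beta_j^{1/2}.$$
\end{itemize}
\end{Prop}

\begin{proof}
Assume the statement up to the index $j$, which we omit. We mark the index $j+1$ by $+$. By (c), $w$ and $M-1$ are $O(\vartheta)$, while $\nr{B-J\Om}\le\g$ and $\nr{\p_\om B}\le1$. So Proposition \ref{pHom} applies at each point of the complex $h_j$-neighborhood of $U_+$, and we work on this neighborhood. By uniqueness, the solutions below are holomorphic in $\om$ and respect reality.

We write $a\pc b$ for $a\le\ka^{-C}b$, with $C$ independent of $j$. The strip will be shrunk a bounded number of times, each time by a fixed fraction of $\rho_j-\rho_{j+1}$. Then Cauchy estimates cost a factor $\pc1$. If $\cT_K$ is the truncation to the Fourier modes $|k|\le K$, then $1-\cT_K$ gains a factor $\pc e^{-c'2^j}\le\beta$. For each fixed $C$ we have $\ka^{-C}\le\beta^{-1/4}$, provided that $j_*$ is large.

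\smallskip
{\it 1. Newton's equation in $L^2$.} Let
$$f=-E+J(\diag\hat\la)(u_*+w)+\sum\hat\nu_ae_a .$$
Choose $\hat\la,\hat\nu$ so that the mean of $M^{-1}f$ has no component in $Y_0$. The matrix of this linear system is $O(\vartheta)$-close to the isomorphism
$$(\hat\la,\hat\nu)\mapsto\sum\big(\sqrt{I_a}\,\hat\la_aJe_a+\hat\nu_ae_a\big).$$
Hence $|\hat\la|+|\hat\nu|+\nr f_{L^p}\ls\eta\beta$. By Proposition \ref{pHom} we can solve
$$(\om\cdot\p_\f-B)y=\cT_K(M^{-1}f),\qquad\nr y\pc\eta\beta/\g .$$
By \eqref{conj}, the function $My\in H^2$ satisfies $LMy=f+g$, where
$$g=-M\big(Py+(1-\cT_K)(M^{-1}f)\big),\qquad\nr g\pc\eta\beta^2 .$$

\smallskip
{\it 2. Elliptic regularity.} Write $L=\cN-\cC$, with
$$\cN=-J(N+1),\qquad\cC=J(S-N-1)-\om\cdot\p_\f .$$
Let $2\le s\le p$. Up to a loss of strip, $\cC$ has norm $\pc1$ on $L^s$. The operator $\cN^{-1}$ maps $L^s$ to $W^{2,s}\subset L^{s'}$, where $\frac1{s'}=\max(\frac1s-\frac1d,\frac1p)$. Put
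$$z=My-\sum_{m=0}^{d-1}\cN^{-1}(\cC\cN^{-1})^mg .$$
Then $Lz-f=(\cC\cN^{-1})^dg$, and therefore
$$\nr{Lz-f}_{L^p}\pc\eta\beta^2,\qquad\nr z\pc\eta\beta/\g .$$
Using the identity $z=\cN^{-1}(\cC z+Lz)$ a total of $d+1$ times, we get $\nr z_{W^{2,p}}\pc\eta\beta/\g$.

Let $w_+=w+z$, $\la_+=\la+\hat\la$ and $\nu_+=\nu+\hat\nu$. By Taylor's formula,
$$E_+=(Lz-f)-J(\diag\hat\la)z+O(|\ep|\,\nr z_{L^\infty}^2).$$
Since $|\ep|\le\eta\le\g$, this gives
$$\nr{E_+}_{L^p}\pc\eta\beta^2,\qquad\nr{S_+-S}\pc\eta\beta .$$

\smallskip
{\it 3. The new frame.} The operator $L_+$ satisfies \eqref{conj} with $P$ replaced by
$$\tilde P=P+M^{-1}J(S_+-S)M,\qquad\nr{\tilde P}\pc\eta\beta .$$
Let $\hat B=\pi\int\tilde P\,d\f$ and $Q=\cT_K\tilde P-\hat B$. By Proposition \ref{pHom} we can solve
$$\om\cdot\p_\f X-[B,X]=Q,\qquad\nr X\pc\eta\beta/\g .$$
Let $M_+=Me^X$ and $B_+=B+\hat B$. The equation shows that $[J\Om,X]$ is bounded and holomorphic, so $X$ is holomorphic as an operator on $H^2$. We have
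$$P_+=(1-\cT_K)\tilde P+\big(e^{-X}\tilde Pe^X-\tilde P\big)
-\int_0^1\big(e^{-sX}Qe^{sX}-Q\big)ds,$$
and hence $\nr{P_+}\pc\eta\beta^2$. As $\beta_+=\beta^{3/2}$, this proves (a). We have also shown that $\nr{x_+-x}\pc\eta\beta$, and a Cauchy estimate in $\om$ gives (c) on $O_+$.

\smallskip
{\it 4. The tangential block.} Let now $\om\in U_+$, let $\f$ be real, and write $\p_a=\p_{\f_a}$. Integration by parts gives
\begin{equation}\label{iso}
\int\ip{J\p_au,\p_bu}\,d\f=0,\qquad\int\ip{\p_au,\nabla H(u)}\,d\f=0 .
\end{equation}
Pair \eqref{orig} with $J\p_au$ and integrate. The left side disappears by \eqref{iso}. Since $R^{-1}\p_au=\sqrt{I_a}Je_a+O(\vartheta)$, we get
\begin{equation}\label{nu}
|\nu|\ls\eta\beta .
\end{equation}

Let $y_a=(RM)^{-1}\p_au$. Differentiating \eqref{orig} and using \eqref{conj}, we find
$$(\om\cdot\p_\f-B)y_a=O(\g\beta).$$
Let $\xi_a$ be the $Y_0$-component of the mean of $y_a$. Then $B_0\xi_a=O(\g\beta)$. Proposition \ref{pHom} for the modes $|k|\le K$, and analyticity for the other modes, give $\nr{y_a-\xi_a}\pc\beta$. Since $RM$ is symplectic, \eqref{iso} now implies $|\ip{J\xi_a,\xi_b}|\pc\beta$.

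We have $\xi_a=\sqrt{I_a}Je_a+O(\vartheta)$. So for a unit vector $\xi\in Y_0$ we can write
$$B_0\xi=\sum_a(s_a\xi_a+t_aJ\xi_a),\qquad|s|+|t|\ls\g .$$
Since $JB_0$ is symmetric, $\ip{JB_0\xi,\xi_b}=\ip{\xi,JB_0\xi_b}=O(\g\beta)$. This forces $|t|\pc\g\beta$, and hence $\nr{B_0^2}\pc\g^2\beta$. As $\nr{\hat B}\pc\g\beta$, also $\nr{(B_+)_0^2}\pc\g^2\beta$. This is less than $\g^2\ka_+^4$ when $j_*$ is large, which proves (b).
\end{proof}

\section{Proof of the theorem}

\subsection{The limit}\label{sLimit}
Let $U'=\bigcap_jU_j$. By (c), the sequences $w_j,\la_j,M_j,B_j$ converge for $\om\in U'$ and $|\Im\f|<\rho$. The limits satisfy
$$\nr w_{W^{2,p}}+\nr{M-1}\ls\eta/\g,\qquad|\la|+\nr{B-J\Om}\ls\eta,$$
and $\eta$ is a constant times $|\ep|$. By (a), (b) and \eqref{nu}, in the limit $E=0$, $\nu=0$, $P=0$ and $B_0^2=0$. We can write \eqref{conj} in the two forms
\begin{equation}\label{dom}
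\begin{array}{l}
JS_jM_j=\om\cdot\p_\f M_j+M_j(B_j+P_j),\\[2pt]
(B_j+P_j)M_j^{-1}=\om\cdot\p_\f M_j^{-1}+M_j^{-1}JS_j .
\end{array}
\end{equation}
They show that $M_j^{\pm1}$ converge also as operators on $H^2$.

On $U'$ the function $\la_j-\la_{j-1}$ has Lipschitz constant $\ls\beta_j^{1/2}\ka_j^{-4}$. To see this, use the bound in (c) on the derivative for points at distance $<h_j$, and the bound on the function for other pairs. The sum of these constants is $\le\frac12$ when $j_*$ is large. This proves (i) and (ii).

\begin{Rem}
Suppose that $F$ is holomorphic with values in $C^m(\T^d)$ for every $m$. Then $u$ is smooth in $x$ by elliptic regularity. The limit of \eqref{dom} shows, by induction on $m$, that $M(\f)$ is an isomorphism from the domain of $B^m$ onto $H^{2m}$, analytic in $\f$. So the reduction holds in every Sobolev space.
\end{Rem}

\subsection{The measure estimate}
Let $\Theta=\{0\}\cup\{\pm\hat V(a):a\in\cL\}$, and put
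$$Z=\{t\in\R:\dist(t,\Z+\Theta+\Theta)\le4\g\},\qquad\fm(\g)=\Leb(Z\cap[0,1]).$$
For $k\ne0$, the set of $\om$ in a fixed ball such that $\om\cdot k\in Z$ has measure $\ls\fm(\g)$.

Let $\cR_{j,k}\subset U_j$ be the set where the condition in \eqref{Uj} fails for a given $k$. The set $\Sigma(B_j)$ lies within $\g$ of $\Z+\Theta$. Hence $\om\cdot k\in Z$ on the $\g/|k|$-neighborhood of $\cR_{j,k}$, and in particular
\begin{equation}\label{crude}
\Leb\cR_{j,k}\ls\fm(\g).
\end{equation}

For large $j$ we improve this by applying Proposition \ref{pSD} to an earlier stage of the iteration. Let $j'=\lceil2j/3\rceil$ and $h=h_{j'}/2$. Since $(3/2)^{2/3}>5/4$, we have for large $j$
$$j'\ge j_*,\qquad\beta_{j'}^{1/2}\le\ka_j,\qquad K_jh\le\g .$$
Let $\cB$ be a ball of radius $h$ with center in $\cR_{j,k}$. By (c) and Cauchy estimates, $u_{j'}$ and $\la_{j'}$ satisfy \eqref{hyp} on $\cB$, provided that $\vartheta$ is small compared with $\theta$. This is one more condition on $j_*$.

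Let $\om\in\cB\cap\cR_{j,k}$. For each non-zero $\mu\in\Sigma(B_{j'})$ there is a unit vector $\psi$, in $Y_\perp^+$ or in $Y_\perp^-$, with $B_{j'}\psi=i\mu\psi$. By \eqref{conj},
$$(\cK-\mu)M_{j'}\psi=-iM_{j'}P_{j'}\psi=O(\g\beta_{j'}).$$
Both $M_{j'}-1$ and $\p_\f M_{j'}$ are $O(\vartheta)$. So the normalized vector $M_{j'}\psi$ satisfies \eqref{quasi} with $\delta=C\ka_j$, and every element of $\Sigma(B_{j'})$ is a $\delta$-frequency. Moreover $\nr{B_j-B_{j'}}\ls\g\ka_j$. If $C$ is large, there are therefore $\mu_1,\mu_2\in\Sigma(B_{j'})$ with
$$|\om\cdot k+\mu_1-\mu_2|\le\g\delta .$$

Let $T_0=\delta^{-1/C_2}$. Then $\log T_0$ is of order $(5/4)^j$, whereas $\log(\g/h)$ is of order $(5/4)^{2j/3}$. So there is an index $j_0$, with $(5/4)^{j_0}\ls\log(3+\fb(\g))$, such that for $j\ge j_0$ all the above holds and
$$T_0\ge\max\big(C_1,K_j^{n+1},\g/h,\fb(\g)\big).$$
For these $j$, Proposition \ref{pSD} gives $\Leb(\cB\cap\cR_{j,k})\ls h^nK_j^{-n-1}$.

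Let the centers run over a maximal $h$-separated subset of $\cR_{j,k}$. The balls cover $\cR_{j,k}$ with bounded overlap, and they lie in $\{\om\cdot k\in Z\}$. Hence
$$\Leb\cR_{j,k}\ls\fm(\g)K_j^{-n-1},\qquad j\ge j_0 .$$
We use \eqref{crude} for $j<j_0$, and sum over $j$ and $k$:
\begin{equation}\label{meas}
\Leb(U\setminus U')\ls K_{j_0}^n\fm(\g)\ls\fm(\g)\log^C(3+\fb(\g)).
\end{equation}

It remains to estimate $\fm$ and $\fb$. At most $2\fb(\g)$ elements of $\Theta$ have modulus $>\g$, so
$$\fm(\g)\ls\g(1+\fb(\g))^2 .$$
The function $\fb(\g)$ is bounded if $V$ is a trigonometric polynomial. It is $O(|\log\g|^d)$ if $V$ is analytic, and $O(\g^{-\delta})$ for every $\delta>0$ if $V\in C^\infty$. With \eqref{meas}, this gives the last three estimates of the theorem.

In general $\fb(\g)\ls\g^{-q}$, and $O(s^{-q})$ elements of $\Theta$ have modulus $>s$. Let $s_2=\g^{1/(2q+1)}$ and $s_1=s_2^{1/(q+1)}$. Consider a sum $v+v'$ with $v,v'\in\Theta$ and $|v|\ge|v'|$. Either $|v|\le s_1$, or $|v|>s_1$ and $|v'|\le s_2$, or $|v'|>s_2$. These three cases give
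$$\fm(\g)\ls s_1+s_1^{-q}s_2+s_2^{-2q}\g\ls\g^{\frac1{(q+1)(2q+1)}} .$$
This proves the first estimate and completes the proof of Theorem \ref{tA}. \qed

\subsection{Optimality}\label{sOpt}
Let $\cA=\{0\}$, $I_0=1$ and $U=[\frac12,\frac32]$, so that $u_0=e^{i\f}$. Let $b=(1,0,\dots,0)$. We suppose that $\ep\ne0$ and that $|\ep|/\g$ is small.

First take $V=0$ and $F=2|u|^2\cos x_1$. The Fourier coefficients $\hat u(k,a)$ of a solution with frequency $\om$ satisfy
$$(\om-1)\hat u(1,b)=\ep\big(\hat u(1,0)+\hat u(1,2b)\big).$$
If $\sup_\f\nr{u-u_0}\le s\le\frac14$, this implies $|\om-1|\ge|\ep|/(2s)$. So on an interval of length $4|\ep|$ there is no such solution within distance $\frac14$ of $u_0$. Likewise, statement (i) fails on an interval of length $\gtrsim\g$.

Next let $d\ge2$ and $a_m=(0,m,0,\dots,0)$. Let $\hat V(a_m+b)=e^{-m}$ for $m\ge1$, and $\hat V=0$ elsewhere. Take $F=|u|^2\,\Re(e^{ix_1}u)$, so that $F_{u\bar u}=2\cos(\f+x_1)$ at $u_0$. Both $V$ and $F$ are analytic. Suppose that (i) and (ii) hold. In the identity $\om\p_\f M=JSM-MB$, take the Fourier mode $k=1$ of the matrix element from $e_{a_m}$ to $e_{a_m+b}$ in $Y^+$. If $M_m$ is this coefficient of $M$, we get
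$$(\om-1-e^{-m})M_m=\ep\big(1+O(|\ep|/\g)\big),\qquad|M_m|\le C|\ep|/\g .$$
Hence $|\om-1-e^{-m}|\gtrsim\g$ for every $m$, and the excluded set has measure $\gtrsim\g|\log\g|$.

\appendix
\section{Quadrilaterals with prescribed sides}

We use the following form of the Elekes-Szab\'o theorem, due to Raz, Sharir and de Zeeuw \cite[Theorem 1.1]{RSZ16}. Let $\Phi\in\C[z_1,z_2,z_3]$ be irreducible, and assume that none of its partial derivatives vanishes identically. Then one of the following statements holds.
\begin{itemize}
\item[(1)] $\Phi$ has $O(m^{11/6})$ zeros in any product of three sets of cardinality $m$. The constant depends only on the degree.
\item[(2)] Near each of its points outside a curve, the surface $\Phi=0$ is given by $\phi_1(z_1)+\phi_2(z_2)+\phi_3(z_3)=0$, where the $\phi_j$ are analytic with analytic inverses.
\end{itemize}

\begin{Lem}\label{lES}
Let $r_1,\dots,r_4>0$ satisfy $|r_1-r_2|<r_3+r_4<r_1+r_2$. For each $j$, let $A_j$ be a set of at most $m$ points on the circle $|z|=r_j$ in $\C$. Then the number of solutions of
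$$z_1+z_2+z_3+z_4=0,\qquad z_j\in A_j,\qquad z_j+z_{j'}\ne0\quad(j\ne j'),$$
is $O(m^{11/6})$, with an absolute constant.
\end{Lem}

\begin{proof}
Since $\bar z_j=r_j^2/z_j$, each solution gives a zero of
$$f=(z_1+z_2+z_3)\Big(\frac{r_1^2}{z_1}+\frac{r_2^2}{z_2}+\frac{r_3^2}{z_3}\Big)-r_4^2 .$$
At any closed quadrilateral with sides $r_1,\dots,r_4$ we have $\p_jf=z_4\bar z_j/z_j-\bar z_4$. This vanishes exactly when $z_j$ is parallel to $z_4$. By assumption there is a non-degenerate triangle with sides $r_1,r_2,r_3+r_4$. It gives a zero $z^*$ of $f$ at which $z_1,z_2,z_3$ are pairwise non-parallel, and
\begin{equation}\label{dead}
\p_3f(z^*)=0,\qquad\p_1f(z^*)\ne0 .
\end{equation}

The homogeneous cubic $z_1z_2z_3f$ equals $r_3^2z_1z_2(z_1+z_2)$ on the plane $z_3=0$, and similarly on the two other coordinate planes. So a linear factor of it is proportional to some $z_j+z_{j'}$, or to $z_1+z_2+z_3$. The last case is impossible because $r_4\ne0$. Let $\Phi$ be the cubic divided by all its linear factors. It vanishes at $z^*$ and at all the solutions that we count. It has degree $2$ or $3$ and no linear factor. Hence it is irreducible and, being homogeneous, depends on all three variables. It also satisfies \eqref{dead}. We only have to exclude (2).

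Suppose that (2) holds, and work near a generic point of the surface. Let $\psi_j=z_j\phi_j'(z_j)$. The surface is a cone, so $\psi_1+\psi_2+\psi_3=0$ on it. Regard $\psi_j$ as a function of $s_j=\phi_j(z_j)$, and differentiate along the plane $s_1+s_2+s_3=0$. We find that the three derivatives $d\psi_j/ds_j$ are equal to one constant $c$. Thus $d\psi_j=c\,\psi_j\,dz_j/z_j$. The non-zero rational function
$$g=\frac{z_3\p_3\Phi}{z_1\p_1\Phi}=\frac{\psi_3}{\psi_1}$$
therefore satisfies
$$dg=c\,g\Big(\frac{dz_3}{z_3}-\frac{dz_1}{z_1}\Big)$$
on an open part of the surface. By irreducibility this identity holds also near the smooth point $z^*$. There $g$ is a non-zero constant times $(z_3/z_1)^c$, so $g(z^*)\ne0$. This contradicts \eqref{dead}.
\end{proof}

\begin{thebibliography}{CWW21}

\bibitem[AJM12]{AJM12} T. A\"issiou, D. Jakobson, F. Maci\`a, {\it Uniform estimates for the solutions of the Schr\"odinger equation on the torus and regularity of semiclassical measures}, Math. Res. Lett. 19 (2012); arXiv:1110.6521.

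\bibitem[BB13]{BB13} M. Berti, P. Bolle, {\it Quasi-periodic solutions with Sobolev regularity of NLS on $\T^d$ with a multiplicative potential}, J. Eur. Math. Soc. 15 (2013), 229--286.

\bibitem[BB15]{BB15} M. Berti, P. Bolle, {\it A Nash-Moser approach to KAM theory}, Fields Inst. Commun. 75 (2015).

\bibitem[BM19]{BM19} M. Berti, A. Maspero, {\it Long time dynamics of Schr\"odinger and wave equations on flat tori}, J. Differential Equations 267 (2019); arXiv:1811.06714.

\bibitem[BDM83]{BDM83} R. Bhatia, C. Davis, A. McIntosh, {\it Perturbation of spectral subspaces and solution of linear operator equations}, Linear Algebra Appl. 52/53 (1983), 45--67.

\bibitem[Bo98]{Bo98} J. Bourgain, {\it Quasi-periodic solutions of Hamiltonian perturbations of 2D linear Schr\"odinger equations}, Ann. of Math. 148 (1998), 363--439.

\bibitem[Bo05]{Bo05} J. Bourgain, {\it Green's function estimates for lattice Schr\"odinger operators and applications}, Ann. of Math. Studies 158, Princeton, 2005.

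\bibitem[BBZ13]{BBZ13} J. Bourgain, N. Burq, M. Zworski, {\it Control for Schr\"odinger operators on 2-tori: rough potentials}, J. Eur. Math. Soc. 15 (2013).

\bibitem[BD15]{BD15} J. Bourgain, C. Demeter, {\it The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.

\bibitem[BZ25]{BZ25} N. Burq, H. Zhu, {\it Observability of Schr\"odinger propagators on tori in rough settings}, arXiv:2509.23965.

\bibitem[CWW21]{CWW21} H. Cong, X. Wu, Y. Wu, {\it The existence of full dimensional tori for $d$-dimensional nonlinear Schr\"odinger equation}, arXiv:2106.13160.

\bibitem[Co76]{Co76} B. Connes, {\it Sur les coefficients des s\'eries trigonom\'etriques convergentes sph\'eriquement}, C. R. Acad. Sci. Paris S\'er. A 283 (1976).

\bibitem[ES12]{ES12} G. Elekes, E. Szab\'o, {\it How to find groups? (and how to use them in Erd\H os geometry?)}, Combinatorica 32 (2012), 537--571.

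\bibitem[EK09]{EK09} L. H. Eliasson, S. B. Kuksin, {\it On reducibility of Schr\"odinger equations with quasiperiodic in time potentials}, Comm. Math. Phys. 286 (2009), 125--135.

\bibitem[EK10]{EK10} L. H. Eliasson, S. B. Kuksin, {\it KAM for the nonlinear Schr\"odinger equation}, Ann. of Math. 172 (2010), 371--435. (Numbers refer to the arXiv version.)

\bibitem[GXY11]{GXY11} J. Geng, X. Xu, J. You, {\it An infinite dimensional KAM theorem and its application to the two dimensional cubic Schr\"odinger equation}, Adv. Math. 226 (2011).

\bibitem[HSY21]{HSY21} X. He, J. Shi, X. Yuan, {\it A note on stability of Eliasson-Kuksin's KAM tori for the nonlinear Schr\"odinger equation}, arXiv:2105.12333.

\bibitem[LV11]{LV11} A. Luque, J. Villanueva, {\it A KAM theorem without action-angle variables for elliptic lower dimensional tori}, Nonlinearity 24 (2011).

\bibitem[Mo67]{Mo67} J. Moser, {\it Convergent series expansions for quasi-periodic motions}, Math. Ann. 169 (1967), 136--176.

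\bibitem[PP15]{PP15} C. Procesi, M. Procesi, {\it A KAM algorithm for the resonant non-linear Schr\"odinger equation}, Adv. Math. 272 (2015); arXiv:1211.4242.

\bibitem[PX13]{PX13} M. Procesi, X. Xu, {\it Quasi-T\"oplitz functions in KAM theorem}, SIAM J. Math. Anal. 45 (2013); arXiv:1102.1066.

\bibitem[RSZ16]{RSZ16} O. E. Raz, M. Sharir, F. de Zeeuw, {\it Polynomials vanishing on Cartesian products: the Elekes-Szab\'o theorem revisited}, Duke Math. J. 165 (2016); arXiv:1504.05012.

\bibitem[Zy74]{Zy74} A. Zygmund, {\it On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974), 189--201.

\end{thebibliography}

\end{document}
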